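\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}
\newtheorem{theorem}{Theorem}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\numberwithin{equation}{section}
\newcommand{\Z}{\mathbb Z}
\newcommand{\R}{\mathbb R}
\newcommand{\eps}{\varepsilon}
\newcommand{\e}{\mathrm e}

\title[Modular square roots and square moduli]{Bilinear sums with modular square roots below $r^{1/3}$, and the exponent $3/8$ in the large sieve for square moduli}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
For every modulus $r$ we obtain a power saving in bilinear sums with modular square roots as soon as both variables have length at least $r^{5/16+\eps}$. Earlier unconditional bounds are trivial when both lengths are at most $r^{1/3}$. We also sharpen both off-diagonal terms in Baier's bound for these sums.

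For the large sieve with square moduli, which motivated these sums, we prove the bound $Q^\eps(Q^3+N+\min\{QN^{4/5},Q^{3/2}N^{5/8}\})$. This improves the known bounds throughout the range $Q^{5/2}<N<Q^4$ in which Zhao's conjecture is open. At $N=Q^3$ it lowers the exponent $2/5$ of Baier, Corrigan, Lynch and Zhao to $3/8$.
\end{abstract}

\maketitle

\section{Introduction}

We write $\e(x)=\exp(2\pi ix)$, and $\|x\|$ for the distance from $x$ to $\Z$. The number $\eps>0$ is arbitrarily small and may change from line to line. Implied constants depend only on $\eps$. Zero counts as a perfect square.

\subsection{Bilinear sums}
Let $(j,r)=1$ and $1\le L,M\le r$. Let $f:[1,M]\to\R$ be continuously differentiable with $|f'|\le F$, and let $H$ be an integer with
\[
1\le H\le M,\qquad LFH\le1 .
\]
For arbitrary complex $\alpha_l,\beta_m$ put
\[
\Sigma=\sum_{|l|\le L}\ \sum_{1\le m\le M}\ \sum_{\substack{k\bmod r\\ k^2\equiv jm\bmod r}}\alpha_l\beta_m\,\e\Bigl(\frac{lk}r+lf(m)\Bigr).
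\]
Call a quantity $\Theta$ \emph{admissible} if
\[
\Sigma\ll r^\eps\,\Theta^{1/2}\,L^{1/2}M\,\|\boldsymbol\alpha\|_2\|\boldsymbol\beta\|_\infty .
\]
The trivial bound corresponds to $\Theta=1$. The main theorem of Baier \cite[Theorem 2]{B1} says that
\[
\Theta_0=\frac1H+\Bigl(\frac HL\Bigr)^{1/2}+\Bigl(\frac r{LHM}\Bigr)^{1/2}
\]
is admissible. Baier later showed \cite[\S1.4]{B2} that $H^{-1}+L^{-1}+r^{1/2}M^{-1}$ is admissible for odd squarefree $r$, with a similar result for prime squares. For prime $r$, $f=0$ and $\beta_m=1$, he obtained a saving when $LM^2\ge r^{1+\eps}$ and $M\ge r^{1/4+\eps}$ \cite[\S1.5]{B2}.

All these bounds are trivial when $L,M\le r^{1/3}$. Savings at $L=M=r^{1/3}$ were obtained under a hypothesis on additive energies in \cite{B1}, and, for primes and prime squares, under Hooley's hypothesis $R^*$ for Sali\'e sums in \cite{B2}.

\begin{theorem}\label{thm:bil}
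For every modulus $r$, each of the following is admissible:
\begin{align*}
\Theta_1&=\frac1H+\Bigl(\frac r{L^2M}\Bigr)^{1/2}+\Bigl(\frac r{LHM}\Bigr)^{2/3},\\
\Theta_2&=\frac1L+\frac1{H^{1/2}}+\Bigl(\frac r{LH^2}\Bigr)^{1/2},\\
\Theta_3&=\frac1L+\frac1{H^{1/3}}+\Bigl(\frac r{LH^3}\Bigr)^{1/3}+\Bigl(\frac{r^5}{L^7H^9}\Bigr)^{1/11}.
\end{align*}
\end{theorem}

If we write $\Theta_0=H^{-1}+x+y$, then $\Theta_1=H^{-1}+xy+y^{4/3}$. So $\Theta_1$ improves both off-diagonal terms of Baier's bound whenever that bound is non-trivial. The bound $\Theta_2$ needs only Weyl's method. For $H=M$ it extends the above result on squarefree moduli to all moduli. The main new bound is $\Theta_3$, which with $H=\lfloor M\rfloor$ gives the following.

\begin{corollary}
Let $f=0$ and $\eta>0$. If $L,M\ge r^{5/16+\eta}$, then we save a power of $r$ over the trivial bound for $\Sigma$. For $L=M=r^{1/3}$ we have
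\[
\Sigma\ll r^{-1/66+\eps}L^{1/2}M\|\boldsymbol\alpha\|_2\|\boldsymbol\beta\|_\infty .
\]
\end{corollary}

The bounds $\Theta_2$ and $\Theta_3$ come from counting points of a modular parabola in an arbitrary box.

\begin{theorem}\label{thm:box}
Let $(j,r)=1$, and let $I,J$ be intervals of lengths $X,H\in[1,r]$. Let $P$ be the number of integer points $(k,m)\in I\times J$ with $k^2\equiv jm\bmod r$. Put $\delta=H/r$ and $B=H+X^2/r$. Then
\begin{align}
P&\ll r^\eps\bigl(X\delta+X^{1/2}+H^{1/2}\bigr),\label{eq:boxW}\\
P&\ll r^\eps\bigl(X\delta+X^{7/11}\delta^{2/11}+X^{1/3}+B^{2/3}\bigr).\label{eq:box}
\end{align}
\end{theorem}

The estimate \eqref{eq:boxW} is classical. For $X=r^{2/3}$ and $H=r^{1/3}$ it gives $r^{1/3+\eps}$, while \eqref{eq:box} gives $r^{10/33+\eps}$.

\subsection{The large sieve for square moduli}
Let $\mathcal D(Q,N)$ be the least constant such that
\[
\sum_{q\le Q}\ \sum_{\substack{a=1\\(a,q)=1}}^{q^2}\Bigl|\sum_{n_0<n\le n_0+N}z_n\,\e\Bigl(\frac{an}{q^2}\Bigr)\Bigr|^2\le\mathcal D(Q,N)\sum_{n_0<n\le n_0+N}|z_n|^2
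\]
for all $n_0$ and all complex $z_n$. Zhao \cite{Zh} conjectured that $\mathcal D(Q,N)\ll Q^\eps(Q^3+N)$. The best previous result is
\begin{equation}\label{eq:old}
\mathcal D(Q,N)\ll Q^\eps\bigl(Q^3+N+\min\{Q^{1/2}N,\ Q^{8/5}N^{3/5}\}\bigr).
\end{equation}
The first term of the minimum is due to Baier and Zhao \cite{BZ}. The second was recently obtained by Baier, Corrigan, Lynch and Zhao \cite{BCLZ}, and it made the conditional saving of \cite[Theorem 6]{B1} unconditional. By \eqref{eq:old}, the conjecture is open only for $Q^{5/2}<N<Q^4$.

\begin{theorem}\label{thm:ls}
For all positive integers $Q,N$,
\[
\mathcal D(Q,N)\ll Q^\eps\bigl(Q^3+N+\min\{QN^{4/5},\ Q^{3/2}N^{5/8}\}\bigr).
\]
In particular, $\mathcal D(Q,N)\ll Q^{3/8+\eps}N$ for $N=Q^3$.
\end{theorem}

This improves \eqref{eq:old} by a power of $Q$ for every $N=Q^\nu$ with $5/2<\nu<4$. At $N=Q^3$ the earlier exponents were $1/2$ \cite{Zh,BZ} and $2/5$ \cite{BCLZ}.

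All our results are unconditional. We do not reach the exponent $1/3$ that Baier \cite{B3} obtains under hypothesis $R^*$. We bypass the energy hypothesis of \cite{B1} and do not prove it.

\subsection{Methods and credits}
The proof of \eqref{eq:box} counts chords between points that are congruent modulo a varying integer. This pigeonhole step is in the spirit of the bound of Erd\H os, Graham, Ruzsa and Taylor \cite{EGRT} for sets with distinct slopes. We impose a further congruence modulo a prime $t$ in one coordinate only, and show that $t$ is then almost determined by the remaining data. The bound $\Theta_1$ refines the lattice method of Kerr, Shkredov, Shparlinski and Zaharescu \cite{KSSZ}, as used in \cite{B1}.

Theorem \ref{thm:ls} is proved directly and does not use Theorem \ref{thm:bil}. From \cite{BCLZ} we take the observation that a fixed linear form in $(q^2,a)$ is a square for very few fractions $a/q^2$ in a short interval. The new ingredient is Proposition \ref{prop:cover}. It gives $W^{3/8+\eps}$ linear forms such that at every primitive point of a rectangle of area $W$, one of them takes a square value. Its proof linearises a quadratic congruence, a device used by Zaharescu \cite{Za} for small values of $\|\theta n^2\|$. The solvability of that congruence comes from a variant of Linnik's large sieve argument for the least non-residue. The term $QN^{4/5}$ comes from dilating the denominators before applying Weyl's method.

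\section{Preliminaries}

We use the following standard facts freely.
\begin{itemize}
\item We have $2^{\omega(n)}\le\tau(n)\ll n^\eps$ and $\sum_{1\le m\le M}(m,r)\le\tau(r)M$.
\item A unit modulo $r$ has at most $2^{\omega(r)+1}$ square roots. Any integer $m$ has $\ll r^\eps(m,r)^{1/2}$ square roots modulo $r$ (see \cite[Lemma 1]{B1}).
\item If a symmetric convex body in $\R^2$ of area $A$ contains two independent vectors of a lattice $\Gamma$, then it contains $O(A/\det\Gamma)$ points of $\Gamma$. Hence every symmetric convex body of area $A$ contains $O(1+A)$ primitive vectors of $\Z^2$.
\end{itemize}

\begin{lemma}[Weyl]\label{lem:weyl}
Let $|\theta-b/r|\le r^{-2}$ with $(b,r)=1$, and let $X\ge1$, $\delta>0$, $\gamma\in\R$. The number of integers $n$ in an interval of length $X$ with $\|\theta n^2-\gamma\|\le\delta$ is
\[
\ll\bigl(Xr(1+\delta^{-1})\bigr)^\eps\bigl(X\delta+X^{1/2}+Xr^{-1/2}+(\delta r)^{1/2}\bigr).
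\]
\end{lemma}

\begin{proof}
We may assume $\delta<1/4$. Put $S(h)=\sum_n\e(h\theta n^2)$, summed over the interval. By Fej\'er's kernel, the count is $\ll X\delta+\delta\sum_{1\le h\le1/\delta}|S(h)|$. Weyl differencing gives
\[
|S(h)|^2\ll X+\sum_{1\le d\le X}\min(X,\|2hd\theta\|^{-1}).
\]
We use the divisor bound and the standard estimate $\sum_{n\le U}\min(X,\|n\theta\|^{-1})\ll(U/r+1)(X+r\log2r)$ to get
\[
\delta\sum_{1\le h\le1/\delta}|S(h)|^2\ll(Xr/\delta)^\eps\bigl(X+X^2/r+\delta r\bigr).
\]
Cauchy's inequality completes the proof.
\end{proof}

\begin{lemma}\label{lem:split}
A set of integers whose squares are all congruent modulo $s$ splits into at most $2^{\omega(s)}$ classes such that $s\mid(y-y')^2$ for all $y,y'$ in the same class.
\end{lemma}

\begin{proof}
Fix $y_0$ in the set. If $p^i\,\|\,s$, then $p^i\mid(y-y_0)(y+y_0)$, so $y\equiv\pm y_0\bmod p^{\lceil i/2\rceil}$. Classify $y$ by a choice of valid sign for each $p$.
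\end{proof}

\section{Points on a modular parabola: proof of Theorem \ref{thm:box}}

Choose $b$ with $bj\equiv1\bmod r$, and put $\theta=b/r$. Then $P$ is the cardinality of
\[
\mathcal A=\{(k,a)\in\Z^2:\ k\in I,\ \theta k^2-a\in r^{-1}J\},
\]
and $r^{-1}J$ has length $\delta$. Each $k$ occurs at most twice, and $Xr^{-1/2}\le X^{1/2}$. So Lemma \ref{lem:weyl} gives \eqref{eq:boxW}.

If $X\delta>X^{1/4}$ or $H>X$, then \eqref{eq:boxW} implies \eqref{eq:box}. We may therefore assume that $X\delta\le X^{1/4}$, that $H\le X$, and that $X$ is large. Then $k$ determines $a$, and Lemma \ref{lem:weyl} gives
\begin{equation}\label{eq:hom}
\#\{1\le n\le X:\ \|\theta n^2\|\le4\delta\}\ll r^\eps X^{1/2}.
\end{equation}
Put
\[
\rho=\max(X\delta,X^{-2/3}),\qquad T=X^{1/11}\rho^{-4/11},\qquad E=100\,T^2\rho=100\,X^{2/11}\rho^{3/11}.
\]
Since $X^{-2/3}\le\rho\le X^{1/4}$, we have $T\ge1$, $E\ge100$, and $E^2T^2\delta\ll X^{-5/11}\rho^{9/11}\le X^{-1/4}$. Hence
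\begin{equation}\label{eq:par}
100\,T^2X\delta\le E,\qquad 64\,E^2T^2\delta<1 .
\end{equation}

\begin{lemma}\label{lem:chord}
Let $E\le G\le ET$, and let $\mathcal V$ be a finite set of positive integers. Let $\mathcal C(G,\mathcal V)$ be the number of triples $(\mathbf p_1,\mathbf p_2,g)\in\mathcal A^2\times\Z$ with $G\le g\le4G$ and $\mathbf p_1-\mathbf p_2=g\cdot(v,c)$ for some $v\in\mathcal V$ and $c\in\Z$. Then
\[
\mathcal C(G,\mathcal V)\ll r^\eps\bigl(|\mathcal V|+EX^{1/2}+X^2\delta E^{-2}+B\bigr).
\]
\end{lemma}

\begin{proof}
We may assume that $v\le X/G$ for all $v\in\mathcal V$. All sums over $v$ below are over $\mathcal V$. Write $\mathbf p_i=(k_i,a_i)$ and $u=k_1+k_2$. The triple is determined by $(v,u,g)$. Since $k_1^2-k_2^2=gvu$, we have
\begin{equation}\label{eq:slope}
|\theta vu-c|\le\delta/G .
\end{equation}

\emph{Counting $u$.} The integer $u$ lies in an interval of length $2X$. By \eqref{eq:slope}, for given $v$ it takes at most $1+\nu(v)$ values, where
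\[
\nu(v)=\#\{(x,y)\in\Z^2:\ 1\le x\le2X,\ |\theta vx-y|\le2\delta/G\}.
\]
Any two vectors counted by $\nu(v)$ have determinant at most $8X\delta/G<1$ in absolute value. So they are all positive multiples of one primitive vector $(x_0,y_0)$.

If $\nu(v)\ge Y\ge1$, the largest multiplier is at least $Y$. Thus $v$ divides the integer $n=vx_0$, which satisfies
\[
1\le n\le\frac{2X^2}{GY},\qquad\|\theta n\|\le\frac{2\delta}{GY}.
\]
As $\theta=b/r$, the number of such $n$ is at most $(2X^2/(GYr)+1)(4H/(GY)+1)$. It is zero unless $2X^2/(GY)\ge r$ or $2H/(GY)\ge1$. It is therefore $\ll X^2\delta/(GY)^2+B/(GY)$. The divisor bound and a dyadic summation now give
\begin{equation}\label{eq:tail}
\sum_{\nu(v)\ge Y}\nu(v)\ll r^\eps\Bigl(\frac{X^2\delta}{G^2Y}+\frac BG\Bigr)\qquad(Y\ge1).
\end{equation}

\emph{Counting $g$.} Fix $v$ and $u$. The number
\[
\theta(u^2+g^2v^2)-2(a_1+a_2)=2(\theta k_1^2-a_1)+2(\theta k_2^2-a_2)
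\]
lies in a fixed interval of length $4\delta$. So the integer points $(g^2,2(a_1+a_2))$ lie in a parallelogram of area at most $64G^2\delta<1$, and they are collinear.

Suppose there are at least two of them, and let $(s,z)$, with $s\ge1$, be the primitive direction of their line. All the $g^2$ are congruent modulo $s$. Split the values of $g$ into $\ll r^\eps$ classes by Lemma \ref{lem:split}. If $g>g'$ lie in the same class, then
\[
\|\theta v^2(g-g')^2\|\le\frac{(g-g')^2}s\,|\theta v^2s-z|\le\frac{g^2-g'^2}s\,|\theta v^2s-z|\le4\delta ,
\]
and $v(g-g')\le X$. Hence there are $\ll r^\eps(1+\kappa(v))$ values of $g$, where
\[
\kappa(v)=\min\bigl(G,\ \#\{1\le n\le X:\ v\mid n,\ \|\theta n^2\|\le4\delta\}\bigr).
\]
By \eqref{eq:hom} and the divisor bound, $\sum_v\kappa(v)\ll r^\eps X^{1/2}$.

\emph{Conclusion.} We have shown that $\mathcal C(G,\mathcal V)\ll r^\eps\sum_v(1+\nu(v))(1+\kappa(v))$. We bound $\sum_v\nu(v)$ by \eqref{eq:tail} with $Y=1$. For the cross term we use \eqref{eq:tail} with $Y=E$:
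\[
\sum_v\nu(v)\kappa(v)\le E\sum_v\kappa(v)+G\sum_{\nu(v)\ge E}\nu(v)\ll r^\eps\Bigl(EX^{1/2}+\frac{X^2\delta}{GE}+B\Bigr).
\]
The lemma follows, since $G\ge E$.
\end{proof}

We now prove \eqref{eq:box}. Suppose that $P\ge16E^2T$. For an integer $e\in[E,2E]$ and a prime $t\in[T,2T]$, sort the points of $\mathcal A$ into $e^2t$ classes according to $(k\bmod et,\ a\bmod e)$. By Cauchy's inequality, at least $P^2/(4e^2t)$ pairs with $k_1>k_2$ lie in a common class. Let $\mathcal Z$ be the number of all quadruples $(\mathbf p_1,\mathbf p_2,e,t)$ that arise. Summing over $e$ and $t$ gives
\begin{equation}\label{eq:Zlow}
\mathcal Z\gg\frac{P^2}{E\log2T}.
\end{equation}
Each quadruple satisfies
\[
\mathbf p_1-\mathbf p_2=e\cdot(tw,c),\qquad w,c\in\Z,\qquad1\le w\le X/(ET).
\]

The quadruples with $t\mid c$ number $\ll r^\eps\,\mathcal C(ET,\mathcal W)$, where $\mathcal W=\Z\cap[1,X/(ET)]$. The others number $\ll r^\eps\,\mathcal C(E,\mathcal V)$, where $\mathcal V$ is the set of products $tw$ that occur with $t\nmid c$. We claim that
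\begin{equation}\label{eq:claim}
|\mathcal V|\ll r^\eps X/(ET).
\end{equation}

To see this, fix $w$. For each prime $t$ that occurs with this $w$ and with $t\nmid c$, choose one such quadruple and form the integer vector $\mathbf x_t=(t,tu,c)$, where $u=k_1+k_2$. Let $u_0$ be the midpoint of $I+I$. A fixed linear map of determinant $1$ sends $\mathbf x_t$ to
\[
\bigl(t,\ t(u-u_0),\ c-\theta wtu\bigr).
\]
These coordinates are bounded by $2T$, $2TX$ and $\delta/E$, the last by \eqref{eq:slope}. So any three of the $\mathbf x_t$ have determinant at most $24T^2X\delta/E<1$ in absolute value, and are linearly dependent.

Suppose that two distinct primes $t_1,t_2$ occur, with data $(u_1,c_1)$ and $(u_2,c_2)$. The fractions $c_1/t_1$ and $c_2/t_2$ are reduced, hence distinct. If $u_1=u_2$, then
\[
\frac1{4T^2}\le\Bigl|\frac{c_1}{t_1}-\frac{c_2}{t_2}\Bigr|\le\frac{2\delta}{ET},
\]
contrary to \eqref{eq:par}. So the cross product $\mathbf x_{t_1}\times\mathbf x_{t_2}=(\mu_0,\mu_1,\mu_2)$ has $\mu_2=t_1t_2(u_2-u_1)\ne0$. Every $\mathbf x_t$ satisfies $\mu_0t+\mu_1tu+\mu_2c=0$. Since $t\nmid c$, it follows that $t\mid\mu_2$. Thus only $O(\log r)$ primes $t$ occur for each $w$, which proves \eqref{eq:claim}.

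By \eqref{eq:par} we have $X^2\delta E^{-2}\le X/(ET)$. So Lemma \ref{lem:chord} gives
\[
\mathcal Z\ll r^\eps\bigl(X/(ET)+EX^{1/2}+B\bigr).
\]
Comparing with \eqref{eq:Zlow}, and allowing also for the case $P<16E^2T$, we get
\[
P^2\ll r^\eps\bigl(E^4T^2+X/T+E^2X^{1/2}+EB\bigr).
\]
Here $E^2X^{1/2}\le E^4T+X/T$ and $EB\le E^4+B^{4/3}$. Also $E^2T\asymp(X/T)^{1/2}=X^{5/11}\rho^{2/11}$. Hence $P\ll r^\eps(X^{5/11}\rho^{2/11}+B^{2/3})$, which gives \eqref{eq:box}.\qed

\section{Bilinear sums: proof of Theorem \ref{thm:bil}}

\subsection{Reduction to counting pairs}
Let $\mathcal R$ be the set of pairs $(k\bmod r,\ m)$ with $1\le m\le M$ and $k^2\equiv jm\bmod r$. Let $\sigma(m)$ be the number of $k$ that occur with a given $m$. Since $\sigma(m)^2\ll r^\eps(m,r)$,
\begin{equation}\label{eq:roots}
|\mathcal R|\le\sum_{1\le m\le M}\sigma(m)^2\ll r^\eps M .
\end{equation}
Let $\mathcal N$ be the number of ordered pairs $(k_1,m_1),(k_2,m_2)\in\mathcal R$ with
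\[
|m_1-m_2|\le H,\qquad\|(k_1-k_2)/r\|\le2/L .
\]

The non-negative function $\phi(x)=(\sin(\pi x/2)/(\pi x/2))^2$ is $\gg1$ on $[-1,1]$, and its Fourier transform is supported in $[-1/2,1/2]$. By Poisson summation, $\sum_l\phi(l/L)\e(lx)$ is $O(L)$, and it vanishes unless $\|x\|\le1/(2L)$.

Split the range of $m$ into $O(M/H)$ blocks of at most $H$ consecutive integers. Within a block, $f$ varies by at most $FH\le1/L$. Apply Cauchy's inequality over $l$ and over the blocks, insert the weight $\phi(l/L)$, and expand the square. This gives
\[
|\Sigma|^2\ll\|\boldsymbol\alpha\|_2^2\,\|\boldsymbol\beta\|_\infty^2\,\frac{LM}H\,\mathcal N .
\]
So $\Theta$ is admissible whenever $\mathcal N\ll r^\eps HM\Theta$. By \eqref{eq:roots} and the inequality $\sigma(m_1)\sigma(m_2)\le\sigma(m_1)^2+\sigma(m_2)^2$, this holds for $\Theta=1$.

\subsection{The bounds $\Theta_2$ and $\Theta_3$}
For fixed $(k_1,m_1)$, the point $(k_2,m_2)$ has a representative in one of $O(1)$ boxes with sides $X=r/L$ and $H$. So \eqref{eq:roots} and \eqref{eq:boxW} show that $\Theta_2$ is admissible.

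Put $A=r^5/(L^7H^9)$. For $\Theta_3$ we may assume $A\le1$. By \eqref{eq:box}, the quantity
\[
\Theta_3+\frac{(r/L^2)^{2/3}}H=\Theta_3+A^{2/15}\Bigl(\frac H{L^2}\Bigr)^{1/5}
\]
is admissible. If $H\le L^2$, it is at most $2\Theta_3$. If $H>L^2$, then
\[
\Bigl(\frac r{LH^2}\Bigr)^{1/2}=A^{1/10}\Bigl(\frac{L^2}H\Bigr)^{1/10}\le A^{1/11},
\]
so $\Theta_2\le\Theta_3$. In both cases $\Theta_3$ is admissible.

\subsection{The bound $\Theta_1$}
Put $D=2r/L$. We may assume $D\le HM$, since otherwise $\Theta_1\gg1$. It then suffices to prove
\begin{equation}\label{eq:N1}
\mathcal N\ll r^\eps\bigl(M+D+DH(M/r)^{1/2}+D^{2/3}(HM)^{1/3}\bigr).
\end{equation}
Pairs with $m_1=m_2$ contribute $\ll r^\eps M$, by \eqref{eq:roots}. By symmetry we may suppose that $h=m_1-m_2\ge1$. Since $h<r$, we have $k_1-k_2\equiv d\bmod r$ with $0<|d|\le\min(D,r/2)$.

Let $bj\equiv1\bmod r$, $u=2k_2+d$ and $\mu=2(m_1+m_2)$. Then
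\[
bdu\equiv h,\qquad b(u^2+d^2)\equiv\mu\pmod r .
\]
Write $g=(d,r)$, $d=gd_1$, $r=gr_1$. Then $h=gy$ with $1\le y\le Y:=H/g$, and
\[
y^2\equiv bd_1^2(\mu-bd^2)\pmod{r_1}.
\]
Given $d$ and $y$, the congruence $bdu\equiv h$ leaves at most $2g$ values of $k_2\bmod r$. So $d$ contributes at most $2gR(d)$ pairs, where $R(d)$ is the number of values of $y$ that occur.

For each such $y$ choose one corresponding $\mu$. The differences of the points $(y^2,\mu)$ lie in the box $[-Y^2,Y^2]\times[-4M,4M]$ and in the lattice
\[
\Gamma=\{(n,w)\in\Z^2:\ n\equiv bd_1^2w\bmod r_1\},
\]
which has determinant $r_1$. If the points are not collinear, the box contains $\ll Y^2M/r_1\le H^2M/r$ points of $\Gamma$. Each $n\ne0$ has $\ll r^\eps$ representations as $y^2-y'^2$. So in this case
\begin{equation}\label{eq:Rd}
R(d)\ll r^\eps\bigl(1+H(M/r)^{1/2}\bigr).
\end{equation}

Now suppose that $R(d)\ge2$ and the points are collinear. Let $(s,z)$, with $s\ge1$, generate the group of vectors of $\Gamma$ parallel to their line. Apply Lemma \ref{lem:split} to the values of $y$, and let a largest class have $K+1$ elements. Then $R(d)\ll r^\eps(K+1)$, so \eqref{eq:Rd} holds if $K=0$.

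Let $K\ge1$. Let $y_-<y_+$ be the extreme elements of the class, and let $\eta\le(y_+-y_-)/K$ be its smallest gap. Then $s\mid\eta^2$, so $(\eta^2,w)\in\Gamma$ for $w=\eta^2z/s$. Also $|z|/s\le4M/(y_+^2-y_-^2)\le4M/(y_+-y_-)^2$. Hence
\begin{equation}\label{eq:special}
bd_1^2w\equiv\eta^2\pmod{r_1},\qquad1\le\eta\le Y/K,\qquad|w|\le4M/K^2 .
\end{equation}
If $w=0$, then $r_1\le\eta^2$, so $K\le Hr^{-1/2}$ and \eqref{eq:Rd} holds again. If $w\ne0$, call $d$ \emph{special}.

For given $\eta$ and $w\ne0$, the congruence in \eqref{eq:special} has $\ll r^\eps(w,r_1)$ solutions $d_1$ that are coprime to $r_1$ and satisfy $|d_1|\le r_1/2$. So for fixed $g$, the number of special $d$ with $K_0\le K<2K_0$ is
\[
\ll r^\eps g^{-1}\min\bigl(D,\ HM/K_0^3\bigr)\le r^\eps g^{-1}K_0^{-1}D^{2/3}(HM)^{1/3}.
\]
Each of them contributes $\ll r^\eps gK_0$ pairs. The other $d$ with $(d,r)=g$ number at most $2D/g$, and they satisfy \eqref{eq:Rd}. Summing over dyadic $K_0$ and over $g\mid r$ gives \eqref{eq:N1}.\qed

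\section{The large sieve: proof of Theorem \ref{thm:ls}}

For $\theta\in\R$ and $\Delta>0$ let
\[
\mathcal S=\{(q,a)\in\Z^2:\ 1\le q\le Q,\ \gcd(a,q)=1,\ |a/q^2-\theta|\le\Delta\}.
\]
In this section we put $\delta=Q^2\Delta$ and $V=Q^4\Delta$. We shall prove that, uniformly in $\theta$,
\begin{equation}\label{eq:cluster}
|\mathcal S|\ll Q^\eps\bigl(1+Q^3\Delta+\min\{Q\Delta^{1/5},\ V^{3/8}\}\bigr).
\end{equation}

This implies Theorem \ref{thm:ls} in the usual way. Take $\Delta=1/N$. A greedy colouring splits the fractions $a/q^2\bmod1$ into at most $\max_\theta|\mathcal S|$ sets that are $1/N$-spaced. The classical large sieve \cite[Theorem 7.7]{IK} holds for each set with constant $2N$. Hence $\mathcal D(Q,N)\le2N\max_\theta|\mathcal S|$.

In proving \eqref{eq:cluster} we may assume that $Q$ is large. The minimum equals $V^{3/8}$ exactly when $\Delta\le Q^{-20/7}$, that is, when $V\le Q^{8/7}$.

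\subsection{Square values of one linear form}
The following is a uniform version of the key observation of \cite{BCLZ}.

\begin{lemma}\label{lem:fibre}
Let $u\ne0$ and $v$ be coprime integers, and let $c\ge1$ be squarefree. The number of $(q,a)\in\mathcal S$ for which $c(ua-vq^2)$ is a perfect square is
\[
\ll|cu|^\eps\Bigl(1+\frac1c\min\Bigl\{Q^3\Delta,\ \frac V{|u|}\Bigr\}\Bigr).
\]
\end{lemma}

\begin{proof}
At most one point has $ua=vq^2$. For the others write $c(ua-vq^2)=t^2$ with $t\ge1$. Since $c$ is squarefree, $c\mid t$.

Put $k=\gcd(q,t)$, $q=kq'$ and $t=kt'$. Then $k^2\mid cua$, and so $k^2\mid cu$. With $U=|cu|/k^2$ we have $t'^2\equiv-cvq'^2\bmod U$. As $\gcd(q',t')=1$, this forces $\gcd(q',U)=1$. Thus
\[
t'\equiv\nu q'\pmod U\qquad\text{for some $\nu$ with}\qquad\nu^2\equiv-cv\pmod U .
\]
The number $\gcd(cv,U)$ divides $c$, so it is squarefree. For a prime $p$ dividing it, the last congruence has one root modulo $p$, and it has no root if $p^2\mid U$. Hence there are at most $2^{\omega(U)+1}$ roots $\nu$, and $\ll|cu|^\eps$ possible pairs $(k,\nu)$.

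Two distinct points with the same pair $(k,\nu)$ satisfy $cu\mid t_1q_2-t_2q_1$. They also satisfy
\[
(t_1q_2-t_2q_1)(t_1q_2+t_2q_1)=cu\,(a_1q_2^2-a_2q_1^2)\ne0 .
\]
It follows that
\[
|a_1q_2^2-a_2q_1^2|\ge t_1q_2+t_2q_1\ge\max(cq_2,\ c|u|).
\]
Dividing by $q_1^2q_2^2$, we see that the two fractions are at least $c\max(Q^{-3},|u|Q^{-4})$ apart. All the fractions lie in an interval of length $2\Delta$, and the lemma follows.
\end{proof}

\subsection{Small representatives of square classes}
We want to turn any unit modulo $y$ into a square by means of a very small multiplier. The next lemma does this for every $y$, after removing from $y$ a factor taken from a very small set.

\begin{lemma}\label{lem:rep}
Let $\eps>0$ and $X\ge1$. There is a set $\mathcal K$ of $O(X^\eps)$ integers in $[1,X]$ with the following property. Every integer $y\in[1,X]$ factors as $y=ky'$ with $k\in\mathcal K$, in such a way that for each $x$ coprime to $y'$ there is an integer $g\in[1,X^\eps]$ for which $gx$ is a square modulo $y'$.
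\end{lemma}

\begin{proof}
For bounded $X$ take $k=y$. So let $X$ be large in terms of $\eps$, and put
\[
n=\lceil2/\eps\rceil,\qquad G=X^{2/n}\le X^\eps,\qquad R=X^{1/(2n^3)}.
\]
Call a non-principal primitive character $\chi$ of conductor at most $X$ \emph{bad} if $|\sum_{g\le w}\chi(g)|>G/R$ for some $w\le G$. Its conductor then exceeds $G/R\ge X^{1/n}$.

A bad character satisfies $|\sum_{g\le w}\chi(g)|>G/(2R)$ for one of the $O(R)$ multiples $w\le G$ of $G/(4R)$. The multiplicative large sieve \cite[Theorem 7.13]{IK} gives
\[
\sum_{k\le X}\ \sum_{\substack{\chi\bmod k\\ \chi\text{ primitive}}}\Bigl|\sum_{m\le X^2}b_m\chi(m)\Bigr|^2\ll X^2\sum_{m\le X^2}|b_m|^2 .
\]
Apply this to $(\sum_{g\le w}\chi(g))^n$. Its coefficients are supported on $m\le G^n=X^2$ and are bounded by the $n$-fold divisor function. So the right side is $\ll X^4R=G^{2n}R$. Summing over $w$, we find that there are $\ll R^{2n+2}$ bad characters.

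Let $\mathcal K$ be the set of integers up to $X$ that are products of conductors of bad characters. We allow repeated factors and the empty product. Each product has at most $n$ factors, so $|\mathcal K|\ll R^{n(2n+2)}\le R^{4n^2}=G$. Dividing out such conductors one at a time, we write $y=ky'$, where $k\in\mathcal K$ and no bad character has conductor dividing $y'$.

There are at most $2^{\omega(y')+1}$ real characters $\chi$ modulo $y'$. If $\chi$ is non-principal and is induced by the primitive character $\chi^*$, then
\[
\Bigl|\sum_{g\le G}\chi(g)\Bigr|\le\sum_{\substack{d\mid y'\\ d\text{ squarefree}}}\Bigl|\sum_{g\le G/d}\chi^*(g)\Bigr|\le2^{\omega(y')}\,\frac GR .
\]
Consequently, for $x$ coprime to $y'$,
\[
\sum_{g\le G}\ \sum_{\chi\text{ real}}\chi(gx)=\frac{\varphi(y')}{y'}\,G+O\Bigl(4^{\omega(y')}\frac GR\Bigr).
\]
This is positive, because $\varphi(y')/y'\ge2^{-\omega(y')}$ and $8^{\omega(y')}=o(R)$. The inner sum vanishes unless $gx$ is the square of a unit modulo $y'$. So a suitable $g$ exists.
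\end{proof}

\subsection{Covering a rectangle by square values of linear forms}
An integral linear form is called primitive if its two coefficients are coprime.

\begin{proposition}\label{prop:cover}
Let $1\le X_2\le X_1$, $W=X_1X_2$ and $\Omega=[-X_1,X_1]\times[-X_2,X_2]$. There is a set $\Xi$ of $O(W^{3/8+\eps})$ pairs $(c,\xi)$ with the following properties.
\begin{enumerate}
\item[(i)] The number $c\ll W^2$ is a positive squarefree integer, and $\xi$ is a primitive integral linear form with $|\xi|\ll W^{3/4+\eps}$ on $\Omega$.
\item[(ii)] For every primitive $(x,y)\in\Z^2\cap\Omega$ there is $(c,\xi)\in\Xi$ such that $c\,\xi(x,y)$ is a perfect square.
\end{enumerate}
\end{proposition}

\begin{proof}
Points with $y=0$ are covered by $c=1$ and $\xi(x,y)=y$. For the other points, apply Lemma \ref{lem:rep} with $X=X_1$, and put $G=X_1^\eps$ and $Z=(GX_1)^{1/2}$. We obtain $y=ky'$ with $k\in\mathcal K$, and integers $g\in[1,G]$ and $\nu$ with $\nu^2\equiv gx\bmod|y'|$. We now find integers $s,z,t$ with
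\begin{equation}\label{eq:szt}
gs^2x+zy'=t^2 .
\end{equation}

If $|y'|\le Z$, take $s=0$ and $z=t=y'$. Then $0<|z|\le\min(X_2,Z)$.

If $|y'|>Z$, Dirichlet's approximation theorem gives $s,t$ with
\[
1\le s\le(|y'|/Z)^{1/2},\qquad|t|\le(|y'|Z)^{1/2},\qquad t\equiv\nu s\pmod{|y'|}.
\]
Then $z=(t^2-gxs^2)/y'$ is an integer, and $|z|\le Z+GX_1/Z=2Z$.

In both cases $(s,z)\ne(0,0)$, $ks^2\le X_2/Z$ and $|z|\le2Z$. The number of pairs $(s,z)$ that can arise is
\[
\ll\min(X_2,Z)+Z(X_2/Z)^{1/2}\ll(X_2Z)^{1/2}\le G^{1/4}W^{3/8},
\]
where we used $X_2\le X_1$.

Let $\xi'$ be the non-zero linear form with coefficients $(kgs^2,z)$. By \eqref{eq:szt}, $k\,\xi'(x,y)=(kt)^2$. On $\Omega$ we have
\[
|\xi'|\le GX_1X_2/Z+2ZX_2=3ZX_2\le3G^{1/2}W^{3/4}.
\]
Write $k\xi'=cd^2\xi$, where $\xi$ is primitive, $c,d$ are positive integers and $c$ is squarefree. Then $(c,\xi)$ satisfies (i), and $c\,\xi(x,y)$ is a perfect square. The pair $(c,\xi)$ depends only on $(k,g,s,z)$. So the number of pairs that arise is $\ll|\mathcal K|\,G^{5/4}W^{3/8}$, as required.
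\end{proof}

\subsection{Proof of \eqref{eq:cluster} for $V\le Q^{8/7}$}
We may assume $|\mathcal S|\ge2$. For $(q,a)\in\mathcal S$, the vectors $(q^2,a)$ are primitive and pairwise independent. They lie in the parallelogram
\[
\mathcal B=\{(n,a)\in\R^2:\ |n|\le Q^2,\ |\theta n-a|\le\delta\},
\]
which has area $4V$. So the successive minima of $\mathcal B$ satisfy $\lambda_1\le\lambda_2\le1$. Since we are in the plane, they are attained by a basis $\mathbf e_1,\mathbf e_2$ of $\Z^2$.

If $\mathbf w\in\lambda\mathcal B$ and $\mathbf w'\in\lambda'\mathcal B$, then $|\det(\mathbf w,\mathbf w')|\le2V\lambda\lambda'$. Together with Minkowski's second theorem, this gives $1/2\le V\lambda_1\lambda_2\le1$. It also shows that every real point $x\mathbf e_1+y\mathbf e_2$ of $\mathcal B$ satisfies
\[
|x|\le X_1:=2V\lambda_2,\qquad|y|\le X_2:=2V\lambda_1 .
\]
Here $1\le X_2\le X_1$ and $X_1X_2\le4V$. Note also that $V\ge1/2$.

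Apply Proposition \ref{prop:cover} in the coordinates $(x,y)$. In the original coordinates, each of its forms is $\xi=ua-vn$ with coprime integers $u,v$. Evaluating $\xi$ at the points $(Q^2,\theta Q^2)$ and $(0,\delta)$ of $\mathcal B$ gives
\begin{equation}\label{eq:uv}
|u\theta-v|\ll V^{3/4+\eps}Q^{-2},\qquad|u|\ll V^{3/4+\eps}\delta^{-1}\ll Q^2 .
\end{equation}
The first inequality excludes $(u,v)=(0,\pm1)$, so $u\ne0$. By Proposition \ref{prop:cover}(ii) and Lemma \ref{lem:fibre},
\[
|\mathcal S|\ll Q^\eps\sum_{(c,\xi)\in\Xi}\Bigl(1+\frac1c\min\Bigl\{Q^3\Delta,\frac V{|u|}\Bigr\}\Bigr)
\ll Q^\eps\Bigl(|\Xi|+Q^3\Delta\sum_{\substack{(c,\xi)\in\Xi\\|u|\le V}}\frac1c\Bigr).
\]
By \eqref{eq:uv}, the primitive vectors $(u,v)$ in the last sum lie in a symmetric parallelogram of area $\ll V^{7/4+\eps}Q^{-2}\ll Q^{2\eps}$. So there are $\ll Q^{2\eps}$ of them. For each one, the sum over $c$ is $O(\log Q)$. Hence
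\[
|\mathcal S|\ll Q^\eps(V^{3/8}+Q^3\Delta).
\]

\subsection{Proof of \eqref{eq:cluster} for $V>Q^{8/7}$}
First let $Q^{-20/7}<\Delta\le Q^{-5/2}$. Put
\[
Y=Q\Delta^{1/5}\in[1,Q^{1/2}],\qquad C=Q/Y^2\ge1,
\]
so that $Y^5=Q^3\delta$. We show that $|\mathcal S|\ll Q^\eps Y$. By Dirichlet's theorem there are coprime integers $b,r$ with
\[
1\le r\le Y^2/\delta,\qquad|r\theta-b|\le\delta/Y^2 .
\]

\emph{Case 1: $r\ge Q^2/Y^2$.} Since $\delta<1/2$, each $q$ occurs at most once in $\mathcal S$. For such a $q$ and any integer $1\le c\le C$, the number $n=cq\le CQ$ satisfies $\|\theta n^2\|\le C^2\delta$. Each $n$ arises at most $\tau(n)$ times. Lemma \ref{lem:weyl} therefore gives
\[
C|\mathcal S|\ll Q^\eps\bigl(C^3Q\delta+(CQ)^{1/2}+CQr^{-1/2}+C(\delta r)^{1/2}\bigr).
\]
The first two terms in brackets equal $CY$, and the last two are at most $CY$.

\emph{Case 2: $r<Q^2/Y^2$.} Every $(q,a)\in\mathcal S$ satisfies
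\[
|ra-bq^2|\le r\delta+Q^2\delta/Y^2\le2Y^3/Q\le2Y .
\]
So $\pm c(ra-bq^2)$ is a perfect square for some choice of sign and some squarefree $c\le2Y$. Summing the bound of Lemma \ref{lem:fibre} over $c$ gives $|\mathcal S|\ll Q^\eps(Y+Q^3\Delta)$. This suffices, because $Q^3\Delta=Y^5/Q^2\le Y$.

Finally let $\Delta>Q^{-5/2}$. Cover the interval by $O(\Delta Q^{5/2})$ intervals of radius $Q^{-5/2}$. We have just shown that each contains $\ll Q^{1/2+\eps}$ fractions, so $|\mathcal S|\ll Q^{3+\eps}\Delta$. This completes the proof of \eqref{eq:cluster} and of Theorem \ref{thm:ls}.\qed

\end{document}
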